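# Finite Quotient of Join via Covering Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rong and Wang proved that an $n$-dimensional Alexandrov space of curvature $\ge 1$ is a finite quotient of a join if it contains two compact convex subsets without boundary, at distance at least $\frac\pi2$, whose dimensions add up to $n-1$. We give a short proof. The space maps onto the join of the two subsets by a submetry, which is an ordinary finite covering outside a negligible set. The monodromy of this covering consists of two commuting transitive actions, and they produce both the finite group and the isometry.

## 0. Introduction

A closed Riemannian manifold with $\sec\ge1$ and diameter greater than $\frac\pi2$ is a topological sphere ([GS]). When the diameter equals $\frac\pi2$, the only further possibility is a manifold locally isometric to a rank one symmetric space ([GG], [Wi]). This rigidity is extracted from a pair of convex subsets at distance $\frac\pi2$.

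Such pairs also arise in Alexandrov geometry. Rong and Wang [RW1] determined the spaces in which the two subsets have no boundary and the largest possible total dimension. Their theorem has been applied to the Soul Conjecture in dimension four ([RW2]) and to spaces of maximal radius ([GP]). The purpose of this paper is to simplify its proof.

Write $\mathrm{Alex}^n(1)$ for the class of complete $n$-dimensional Alexandrov spaces of curvature $\ge1$. A subset is *convex* if any two of its points are joined within it by a minimal geodesic. In dimension zero we use the convention of [RW1]: the space is one point, or two points at distance $\pi$. Both count as convex, and only the second has empty boundary. For a subset $A$ of a given space, $A^\perp$ is the set of points at distance exactly $\frac\pi2$ from every point of $A$.

For $Y_i\in\mathrm{Alex}^{n_i}(1)$, the *join* $Y_1*Y_2\in\mathrm{Alex}^{n_1+n_2+1}(1)$ is obtained from $Y_1\times Y_2\times[0,\frac\pi2]$ by setting
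$$\cos|(a,b,t)(a',b',s)|=\cos t\cos s\cos|aa'|+\sin t\sin s\cos|bb'| \tag{0.1}$$
and identifying points at distance zero. A group acting isometrically on both factors acts isometrically on the join, by $\gamma(a,b,t)=(\gamma a,\gamma b,t)$.

**Theorem A** ([RW1]). *Let $X_1,X_2$ be compact convex subsets of $X\in\mathrm{Alex}^n(1)$ with $|X_1X_2|\ge\frac\pi2$, and put $n_i=\dim X_i$.*

*(A1) If one of the $X_i$ has empty boundary, then $n_1+n_2\le n-1$.*

*(A2) Suppose that both have empty boundary and $n_1+n_2=n-1$. Then there are points $p_i\in X_i$ and a finite group $\Gamma$, acting effectively by isometries on each of*
$$\tilde X_1=(\Sigma_{p_2}X_2)^\perp\subset\Sigma_{p_2}X,\qquad \tilde X_2=(\Sigma_{p_1}X_1)^\perp\subset\Sigma_{p_1}X,$$
*such that there are isometries*
$$X\cong(\tilde X_1*\tilde X_2)/\Gamma,\qquad X_1\cong\tilde X_1/\Gamma,\qquad X_2\cong\tilde X_2/\Gamma.$$

The proof shows that the $p_i$ may be any regular points of the $X_i$. We do not treat Theorem B of [RW1], a variant in which one subset has boundary.

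**Remark 0.1.** The proof in [RW1] bounds the number of geodesics between points of $X_1$ and $X_2$ and builds local joins. It then develops an inductive theory of multi-valued maps and their tangent maps, and constructs $\Gamma$ and the isometry by parallel transport, with separate cases at singular points. None of these steps is needed here, and neither is the equality case of Toponogov's theorem. In their place we use elementary covering theory and the classical fact that interior singular points have codimension two. All results quoted from Alexandrov geometry are foundational, and are recalled in Section 1.

**Remark 0.2.** Several ingredients come from earlier work.

- The submetry in (1.5.1) is the inverse of the "radial isometry" of [RW1], and its Riemannian model is in [GG]. That it is defined on the whole normal space is Key Lemma 1.7 of [RW1], and Remark 3.7 there observes that it is a branched covering.
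- The idea of treating submetries with discrete fibers as branched coverings is due to Lytchak [Ly]; see also Lange [La]. Key Lemma 1.6 is a version of it in which the domain is only known to be a closed subset.
- Lemma 1.3 is attributed in [RW1] to Yamaguchi, and the induction we use is suggested there.
- Lemma 3.1 is a standard type of argument (cf. [CC]), and Lemma 4.2 has an orbifold analogue in [La].

Our approach is as follows. Instead of building $X$ out of local joins, we map $X$ to the join of the given subsets. Toponogov comparison shows that the union $W$ of the minimal geodesics from $X_1$ to $X_2$ has a $1$-Lipschitz map $F$ onto $X_1*X_2$, which already gives (A1). In the situation of (A2), $F$ is a submetry, and so are the endpoint maps defined on the directions from $p_2$ to $X_1$ and from $p_1$ to $X_2$ (Key Lemma 1.5). One general lemma (Key Lemma 1.6), applied to these three maps, shows that their domains are all of $X$, $\tilde X_1$, $\tilde X_2$, and that they are connected coverings over the regular parts. Covering theory then supplies the first arrow in
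$$\tilde X_1*\tilde X_2\longrightarrow X\overset{F}{\longrightarrow}X_1*X_2$$
over the regular part. The singular points are recovered at the end by metric completion.

## 1. Maps Defined by $\frac\pi2$-apart Subsets

Geodesics are minimal and have unit speed, subsets carry the restricted metric, and $B(p,r)$ is an open ball. We denote $k$-dimensional Hausdorff measure by $\mathcal H^k$.

We use the following basic facts from [BGP] and [BBI]. A space in $\mathrm{Alex}^n(1)$ is compact, and its triangles have perimeter at most $2\pi$. Its geodesics do not branch, and are determined by their initial direction and length. If $A\subset Y$ is compact, convex and without boundary, and $\dim A\ge1$, then $\Sigma_aA\subset\Sigma_aY$ has the same three properties.

**Theorem 1.1** (Toponogov comparison and first variation). *Let $\sigma$ be a geodesic starting at $p$ in $Y\in\mathrm{Alex}^n(1)$, and let $x\in Y$.*

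*(1.1.1) If $\sigma$ has length $\frac\pi2$, then*
$$\cos|x\sigma(t)|\le\cos t\cos|xp|+\sin t\cos|x\sigma(\tfrac\pi2)|.$$

*(1.1.2) If a geodesic $[px]$ makes angle $\theta$ with $\sigma$, then*
$$\cos|x\sigma(t)|\ge\cos t\cos|xp|+\sin t\sin|xp|\cos\theta.$$

*(1.1.3) If $x\ne p$, there is a smallest angle $\theta$ between $\sigma$ and a geodesic $[px]$, and $|x\sigma(t)|$ has right derivative $-\cos\theta$ at $0$. In particular, if $|xp|=\frac\pi2$, then $\cos|x\sigma(t)|$ has right derivative $\cos\theta$ at $0$.*

A point $p\in Y\in\mathrm{Alex}^n(1)$ is *regular* if $\Sigma_pY$ is the unit sphere $\mathbb S^{n-1}$.

**Theorem 1.2** ([BGP], [BBI]). *Let $Y\in\mathrm{Alex}^n(1)$.*

*(1.2.1) $Y$ has Hausdorff dimension $n$, its balls have positive $\mathcal H^n$-measure, and it can be covered by $O(r^{-n})$ balls of radius $r$.*

*(1.2.2) Let $n\ge1$. A regular point has a neighborhood homeomorphic to an open subset of $\mathbb R^n$. If $\partial Y=\emptyset$, the set of non-regular points has Hausdorff dimension at most $n-2$, and is empty when $n=1$.*

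*(1.2.3) Let $S\subset Y$ be isometric to $\mathbb S^k$. If $k=n$, then $S=Y$. If $k<n$, then $Y=S*S^\perp$ and $S^\perp\in\mathrm{Alex}^{n-k-1}(1)$.*

For the dimension estimate in (1.2.2), see [BGP, §§10, 12]. Statement (1.2.3) is the splitting theorem applied to the Euclidean cone over $Y$.

**Lemma 1.3.** *Let $A\subset Y\in\mathrm{Alex}^n(1)$ be compact, convex and without boundary, and let $|xA|\ge\frac\pi2$. Then $x\in A^\perp$, and every geodesic from $a\in A$ to $x$ has its direction in $(\Sigma_aA)^\perp$.*

*Proof.* We use induction on $\dim A$. In dimension zero the claim follows from the perimeter bound. Otherwise, let $a\in A$ be nearest to $x$. By (1.1.3), the direction of any $[ax]$ is at distance at least $\frac\pi2$ from $\Sigma_aA$. By induction it lies in $(\Sigma_aA)^\perp$. Hence (1.1.2) gives
$$0\ge\cos|xa|\ge\cos|xa'|\ge\cos|aa'|\cos|xa|\qquad(a'\in A).$$
Taking $a'\ne a$ shows that $\cos|xa|=0$, and then $\cos|xa'|=0$ for all $a'$. Thus every point of $A$ is nearest to $x$, so the statement on directions holds at every point. $\square$

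From now on $X,X_1,X_2$ are as in (A1). By Lemma 1.3, $|ab|=\frac\pi2$ for all $a\in X_1$ and $b\in X_2$. Call a geodesic $e:[0,\frac\pi2]\to X$ from a point of $X_1$ to a point of $X_2$ a *bridge*. Let $W$ be the union of all bridges. It is compact, since a limit of bridges is a bridge.

**Lemma 1.4.** *The formula $F(e(t))=(e(0),e(\frac\pi2),t)$ defines a surjective $1$-Lipschitz map $F:W\to X_1*X_2$.*

*Proof.* Let $e$ be a bridge from $a$ to $b$, and $e'$ a bridge from $a'$ to $b'$. By (1.1.1) along $e$,
$$\cos|e(t)a'|\le\cos t\cos|aa'|,\qquad\cos|e(t)b'|\le\sin t\cos|bb'|. \tag{1.1}$$
Now (1.1.1) along $e'$ gives
$$\cos|e(t)e'(s)|\le\cos s\cos t\cos|aa'|+\sin s\sin t\cos|bb'|.$$
Comparing with (0.1), we see that $F$ is well defined and $1$-Lipschitz. It is onto because any $a\in X_1$ and $b\in X_2$ are joined by a bridge. $\square$

A map $P:H\to Z$ of compact metric spaces is a *submetry* if it is $1$-Lipschitz and, for all $y\in H$ and $z\in Z$, some $y'\in P^{-1}(z)$ satisfies $|yy'|=|P(y)z|$.

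Every geodesic $c$ in $Z$ then has a *lift* from any given point over $c(0)$, that is, a geodesic $\tilde c$ in $H$ with $P\circ\tilde c=c$. Indeed, lift the points of the $j$-th dyadic subdivision of $c$ one after another, and take a diagonal subsequence as $j\to\infty$. The limit extends to a $1$-Lipschitz curve over $c$, which is a geodesic because $P$ is $1$-Lipschitz.

For $b\in X_2$, let $\Uparrow_b^{X_1}\subset\Sigma_bX$ be the set of directions at $b$ of the bridges ending there. It is compact, by compactness of the set of bridges and lower semicontinuity of angles. We identify such a direction with its bridge. The set $\Uparrow_a^{X_2}$, for $a\in X_1$, is defined in the same way.

**Key Lemma 1.5.** *Suppose that both $X_i$ have positive dimension and empty boundary.*

*(1.5.1) The endpoint maps $\Uparrow_b^{X_1}\to X_1$ and $\Uparrow_a^{X_2}\to X_2$ are submetries.*

*(1.5.2) $F:W\to X_1*X_2$ is a submetry.*

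Call a subset $Y^\circ$ of $Y\in\mathrm{Alex}^k(1)$, $k\ge1$, *full* if $\mathcal H^{k-1}(Y\setminus Y^\circ)=0$. It need not be open. By (1.2.2), the regular points of a space without boundary form a full subset.

**Key Lemma 1.6.** *Let $Y,Z\in\mathrm{Alex}^k(1)$ with $k\ge1$, and let $Z^\circ\subset Z$ be a full subset consisting of regular points. Let $P:H\to Z$ be a submetry defined on a nonempty compact subset $H\subset Y$. Then $H=Y$, the set $P^{-1}(Z^\circ)$ is full in $Y$, and $P:P^{-1}(Z^\circ)\to Z^\circ$ is a finite covering and a local isometry.*

The first part of Theorem A needs neither key lemma.

*Proof of (A1).* Lipschitz maps do not raise Hausdorff dimension. So by Lemma 1.4,
$$n_1+n_2+1=\dim(X_1*X_2)\le\dim_{\mathcal H}W\le n. \qquad\square$$

## 2. Proof of Key Lemma 1.5

Let $e$ be a bridge from $a$ to $b$. By Lemma 1.3 it is perpendicular to $X_1$ at $a$ and to $X_2$ at $b$. Hence (1.1.2) reverses both inequalities in (1.1), and for all $a'\in X_1$, $b'\in X_2$,
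$$\cos|e(t)a'|=\cos t\cos|aa'|,\qquad\cos|e(t)b'|=\sin t\cos|bb'|. \tag{2.1}$$

*Proof of (1.5.1).* By (1.1.2), any bridge from $a'$ to $b$ makes an angle of at least $|aa'|$ with $e$ at $b$. So the endpoint map on $\Uparrow_b^{X_1}$ is $1$-Lipschitz. By (2.1),
$$\cos|e(\tfrac\pi2-r)a'|=\sin r\cos|aa'|.$$
Differentiating at $r=0$ and using (1.1.3), we find a bridge from $a'$ to $b$ for which the angle equals $|aa'|$. The other endpoint map is treated symmetrically. $\square$

*Proof of (1.5.2).* Let $x=e(t)$ and $(a',b',s)\in X_1*X_2$. By Lemma 1.4, it suffices to find a bridge $e'$ from $a'$ to $b'$ such that
$$\cos|xe'(s)|\ge\cos s\cos t\cos|aa'|+\sin s\sin t\cos|bb'|. \tag{2.2}$$
If $t=0$, any such bridge will do, by (2.1). Assume $t>0$.

Choose a geodesic $c$ in $X_1$ from $a$ to $a'$. By (1.5.1), it lifts to a geodesic $r\mapsto e_r$ in $\Uparrow_b^{X_1}$ with $e_0=e$. The subset $T=c*\{b\}$ of $X_1*X_2$ is isometric to a convex, possibly degenerate, triangle in $\mathbb S^2$. Define
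$$\iota:T\to W,\qquad \iota(c(r),b,\tau)=e_r(\tau).$$
By (1.1.2) at $b$, the map $\iota$ is $1$-Lipschitz. Since $F\circ\iota$ is the inclusion and $F$ is $1$-Lipschitz, $\iota$ preserves distances.

Let $\sigma:[0,\rho]\to\iota(T)$ be a geodesic from $a'$ to $x$. Here $0<\rho<\pi$, because $\cos\rho=\cos t\cos|aa'|$. As $\iota(T)$ is spherical and $|a'b|=\frac\pi2$, the function $\cos|\sigma(r)b|$ is a multiple of $\sin r$. By (2.1), every $w\in\iota(T)$ satisfies $\cos|wb'|=\cos|wb|\cos|bb'|$. Therefore
$$\cos|\sigma(r)b'|=C\sin r$$
for a constant $C$. By (1.1.3), some bridge $e'$ from $a'$ to $b'$ makes an angle with $\sigma$ whose cosine is $C$. Then (1.1.2) gives
$$\cos|xe'(s)|\ge\cos s\cos\rho+C\sin s\sin\rho=\cos s\cos|xa'|+\sin s\cos|xb'|.$$
By (2.1), this is (2.2). $\square$

## 3. Proof of Key Lemma 1.6

We first note that if $\mathcal H^j(S)=0$, and $K$ can be covered by $O(r^{-l})$ balls of radius $r$, then
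$$\mathcal H^{j+l}(S\times K)=0. \tag{3.1}$$
To see this, cover $S$ by balls $B_i$ of radii $r_i$ with $\sum r_i^j$ small, and cover each $B_i\times K$ by $O(r_i^{-l})$ sets of diameter $O(r_i)$.

**Lemma 3.1.** *A full subset $Y^\circ\subset Y\in\mathrm{Alex}^k(1)$ is dense, and is a length space in the restricted metric. In particular, it is path connected and locally path connected.*

*Proof.* Put $S=Y\setminus Y^\circ$. Density follows from $\mathcal H^k(S)=0$ and (1.2.1).

Fix $p\in Y^\circ$ and $\varepsilon>0$. Suppose that $s\in[pq]$ and $s'\in[pq']$ lie outside $B(p,\varepsilon)$, and let $\theta$ be the Euclidean comparison angle at $p$ of the triple $s,p,s'$. Then $|ss'|\ge2\varepsilon\sin\frac\theta2$. Since $Y$ has curvature $\ge0$, the comparison angle of $q,p,q'$ is at most $\theta$. Hence
$$|qq'|\le\big||pq|-|pq'|\big|+2\pi\sin\tfrac\theta2\le\big||pq|-|pq'|\big|+\tfrac\pi\varepsilon|ss'|.$$
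Thus $q$ is a Lipschitz function of the pair $(s,|pq|)$. So the points $q$ for which some $[pq]$ meets $S\setminus B(p,\varepsilon)$ form a Lipschitz image of a subset of $S\times[0,\pi]$. By (3.1), this image is $\mathcal H^k$-null.

Letting $\varepsilon\to0$, we find that for almost every $q$, all geodesics $[pq]$ lie in $Y^\circ$. Given $p,p'\in Y^\circ$, we can therefore choose $q$ arbitrarily close to $p$ with $[pq]\cup[qp']\subset Y^\circ$. The length of this path is arbitrarily close to $|pp'|$. $\square$

*Proof of Key Lemma 1.6.* Fix $z\in Z^\circ$, so that $\Sigma_zZ=\mathbb S^{k-1}$.

**Step 1.** *Each $y\in P^{-1}(z)$ is regular. Every geodesic from $z$ has exactly one lift from $y$, and the directions of these lifts are dense in $\Sigma_yY$.*

Consider the pairs $(\tilde\xi,\xi)$, where $\xi$ is the direction of a geodesic from $z$ and $\tilde\xi$ is the direction of one of its lifts from $y$. Let $R\subset\Sigma_yY\times\mathbb S^{k-1}$ be the closure of the set of these pairs. By compactness, every $\xi\in\mathbb S^{k-1}$ occurs in $R$. Since $P$ is $1$-Lipschitz, lifting does not decrease angles:
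$$|\tilde\xi\tilde\eta|\ge|\xi\eta|\qquad\text{for }(\tilde\xi,\xi),(\tilde\eta,\eta)\in R.$$
Choose also $(\tilde\zeta,-\xi)\in R$. The sides of the triangle $\tilde\xi\tilde\eta\tilde\zeta$ are at least $|\xi\eta|$, $\pi-|\xi\eta|$ and $\pi$, while its perimeter is at most $2\pi$. Hence $|\tilde\xi\tilde\eta|=|\xi\eta|$.

So $R$ is the graph of an isometric embedding $\mathbb S^{k-1}\to\Sigma_yY$, which is onto by (1.2.3). All three assertions follow.

**Step 2.** *The fiber $P^{-1}(z)$ is finite.*

Otherwise it contains points $y_j\ne y$ converging to some $y\in P^{-1}(z)$. We may assume that the directions of geodesics $[yy_j]$ converge. By Step 1, some geodesic $[zw]$ of length less than $\pi$ has a lift $[y\tilde w]$ making an angle less than $\frac\pi4$ with the limit direction. For large $j$, (1.1.2) gives $|y_j\tilde w|<|y\tilde w|=|zw|$. This is impossible, since $P$ is $1$-Lipschitz.

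**Step 3.** *Write $P^{-1}(z)=\{y_1,\dots,y_m\}$, and choose $r>0$ with $4r<|y_iy_j|$ for $i\ne j$. Then $P^{-1}(B(z,r))$ is the disjoint union of the sets $H_j=H\cap B(y_j,r)$. Each $H_j$ is mapped isometrically onto $B(z,r)$, and is a neighborhood of $y_j$ in $Y$.*

For $w\in B(z,r)$, fix a geodesic $[zw]$. Lifting it backwards shows that every point over $w$ is the endpoint of a lift of $[zw]$ from some $y_j$. By Step 1 there is exactly one lift from each $y_j$. This gives the decomposition, and shows that $P:H_j\to B(z,r)$ is bijective.

For $u,u'\in H_j$, there is a point $u''$ over $P(u')$ with $|uu''|=|P(u)P(u')|<2r$. Then $|u''y_j|<3r$, which forces $u''\in H_j$ and so $u''=u'$. Thus $P|_{H_j}$ is an isometry.

Finally, $z$ and $y_j$ are regular points of $k$-dimensional spaces. By (1.2.2) and invariance of domain, applied to $(P|_{H_j})^{-1}$, the set $H_j$ is a neighborhood of $y_j$ in $Y$.

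**Step 4.** By Step 3, $P$ is a locally isometric covering over $Z^\circ$. Since $Z^\circ$ is connected, its degree $m$ is constant.

Any ball of radius $\rho$ in $Z$ lies in a ball of radius $2\rho$ centered in the dense set $Z^\circ$. As $P$ is a submetry, the preimage of the latter ball lies in $m$ balls of radius $2\rho$. It follows that $P^{-1}(Z\setminus Z^\circ)$ is $\mathcal H^{k-1}$-null. So its complement $Y^\circ$ in $Y$ is full, and hence connected and dense.

The nonempty set $H\cap Y^\circ=P^{-1}(Z^\circ)$ is closed in $Y^\circ$, and it is open by Step 3. Therefore $P^{-1}(Z^\circ)=Y^\circ$. Since $H$ is closed, $H=Y$. $\square$

## 4. Proof of Theorem A

It remains to prove (A2). Two lemmas let us pass between full subsets and the whole spaces.

**Lemma 4.1.** *Let $Y_i^\circ$ be full in $Y_i\in\mathrm{Alex}^{k_i}(1)$, with $k_i\ge1$. Then $Y_1^\circ\times Y_2^\circ\times(0,\frac\pi2)$ is full in $Y_1*Y_2$. If both $Y_i^\circ$ consist of regular points, so does this set.*

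*Proof.* Its complement is covered by $Y_1$, $Y_2$, and Lipschitz images of
$$(Y_1\setminus Y_1^\circ)\times Y_2\times[0,\tfrac\pi2]\qquad\text{and}\qquad Y_1\times(Y_2\setminus Y_2^\circ)\times[0,\tfrac\pi2].$$
These four sets are $\mathcal H^{k_1+k_2}$-null, by (1.2.1) and (3.1).

The Euclidean cone over $Y_1*Y_2$ is the product of the cones over the $Y_i$. So at $x=(a,b,t)$ with $0<t<\frac\pi2$, the tangent cones satisfy
$$\mathbb R\times T_x(Y_1*Y_2)\cong(\mathbb R\times T_aY_1)\times(\mathbb R\times T_bY_2).$$
This proves the last assertion. $\square$

**Lemma 4.2.** *Let $Y^\circ\subset Y$ and $Z^\circ\subset Z$ be full. Let $\Phi:Y^\circ\to Z^\circ$ be a finite normal covering and a local isometry, with deck group $\Gamma$. Then the action of $\Gamma$ extends to an effective isometric action on $Y$, and $Y/\Gamma$ is isometric to $Z$.*

*Proof.* The map $\Phi$ preserves lengths of paths, and hence so do the deck transformations. By Lemma 3.1, they are isometries of $Y^\circ$ and extend to $Y$. Projecting and lifting paths, and using Lemma 3.1 again, we obtain
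$$|\Phi(y)\Phi(y')|=\min_{\gamma\in\Gamma}|y\,\gamma(y')|\qquad(y,y'\in Y^\circ).$$
So $\Phi$ induces an isometry between dense subsets of the compact spaces $Y/\Gamma$ and $Z$, and this isometry extends. $\square$

*Proof of (A2).* Suppose first that one of the subsets, say $X_1$, has dimension zero. By (1.2.3), $X=X_1*X_1^\perp$. Moreover, $X_2\subset X_1^\perp$, and both have dimension $n-1$. These two sets coincide: for $n=1$ because $X_2$ has two points, and for $n\ge2$ by Key Lemma 1.6 applied to the identity map of $X_2$. Thus $X=X_1*X_2$. In a join, $\tilde X_i\cong X_i$ for any choice of $p_1,p_2$, so the trivial group works.

Now let $n_1,n_2\ge1$. Let $X_i^\circ$ be the set of regular points of $X_i$, and fix $p_i\in X_i^\circ$.

**Step 1: three coverings.** Since $\Sigma_{p_i}X_i=\mathbb S^{n_i-1}$ and $n_1+n_2=n-1$, statement (1.2.3) gives $\tilde X_i\in\mathrm{Alex}^{n_i}(1)$. By Lemma 1.3, $\Uparrow_{p_2}^{X_1}\subset\tilde X_1$ and $\Uparrow_{p_1}^{X_2}\subset\tilde X_2$. By the two key lemmas these inclusions are equalities. Furthermore, the endpoint maps restrict to finite locally isometric coverings
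$$P_i:\tilde X_i^\circ\to X_i^\circ,$$
where the preimage $\tilde X_i^\circ$ of $X_i^\circ$ is full in $\tilde X_i$.

Put
$$J^\circ=X_1^\circ\times X_2^\circ\times(0,\tfrac\pi2),\qquad \tilde J^\circ=\tilde X_1^\circ\times\tilde X_2^\circ\times(0,\tfrac\pi2).$$
By Lemma 4.1, these are full in $X_1*X_2$ and $\tilde X_1*\tilde X_2$ respectively, and $J^\circ$ consists of regular points. Since $\dim(X_1*X_2)=n$, the key lemmas also apply to $F$. They show that $W=X$, that $X^\circ=F^{-1}(J^\circ)$ is full in $X$, and that
$$F:X^\circ\to J^\circ$$
is a finite locally isometric covering.

By Lemma 3.1, all these full sets are path connected and locally path connected. This is all that the covering theory used below requires ([Ha, §1.3]).

**Step 2: the monodromy.** Put $G_i=\pi_1(X_i^\circ,p_i)$. The group $G_1\times G_2=\pi_1(J^\circ)$ acts on the fiber $\Lambda=F^{-1}(p_1,p_2,\frac\pi4)$, which is the set of midpoints of the bridges from $p_1$ to $p_2$.

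Send each $u\in\tilde X_1^\circ$ to the midpoint of its bridge. This map is continuous by (1.1.2), and injective because geodesics do not branch. It sends $u$ to a point over $(P_1(u),p_2,\frac\pi4)$, so it carries lifted paths to lifted paths. It therefore identifies $P_1^{-1}(p_1)$ with $\Lambda$ as $G_1$-sets. In the same way, $P_2^{-1}(p_2)$ is identified with $\Lambda$ as a $G_2$-set. Since each $\tilde X_i^\circ$ is path connected, *both $G_1$ and $G_2$ act transitively on $\Lambda$.*

Fix $x_0\in\Lambda$, and use its bridge as the base point of each $\tilde X_i^\circ$. Let $K\subset G_1\times G_2$ be the stabilizer of $x_0$, and put $K_i=K\cap G_i$. Then $K$ and $K_i$ are the subgroups corresponding to the coverings $F$ and $P_i$.

The group $K_1$ fixes $x_0$ and commutes with the transitive group $G_2$, so it fixes all of $\Lambda$. Hence $K_1$ is the kernel of the action of $G_1$, and is normal in $G_1$. Likewise $K_2$ is normal in $G_2$. Thus $P_i$ is a normal covering, with finite deck group $\Gamma_i=G_i/K_i$. Define
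$$\Gamma=K/(K_1\times K_2)\subset\Gamma_1\times\Gamma_2.$$
The projection $\Gamma\to\Gamma_1$ is surjective because $G_2$ is transitive, and injective because $K\cap G_2=K_2$. By symmetry, $\Gamma\to\Gamma_2$ is an isomorphism too.

Lemma 4.2, applied to $P_i$, now shows that $\Gamma\cong\Gamma_i$ acts effectively by isometries on $\tilde X_i$, with
$$\tilde X_i/\Gamma\cong X_i\qquad(i=1,2).$$

**Step 3: the isometry.** The map
$$Q=P_1\times P_2\times\mathrm{id}:\tilde J^\circ\to J^\circ$$
is the normal covering corresponding to $K_1\times K_2$. Its deck group $\Gamma_1\times\Gamma_2$ acts factor by factor, and $Q$ is a local isometry by (0.1).

Since $K_1\times K_2\subset K$, the lifting criterion gives $Q=F\circ\Phi$, where $\Phi:\tilde J^\circ\to X^\circ$ is a normal covering with deck group $K/(K_1\times K_2)=\Gamma$. As $Q$ and $F$ are local isometries, so is $\Phi$. Lemma 4.2 yields
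$$X\cong(\tilde X_1*\tilde X_2)/\Gamma.$$
The action of $\Gamma$ here is the join of its actions on $\tilde X_1$ and $\tilde X_2$, because this holds on the dense subset $\tilde J^\circ$. $\square$
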